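# Exact Covert Communication Gains from an Unknown Transmission Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alice sends a codeword of length $n$ over an additive white Gaussian noise (AWGN) channel in one of $T(n)$ slots, and the adversary does not know which. Bash, Goeckel and Towsley showed that her covert throughput has order $\min\{\sqrt{n\log T(n)},n\}$. For subexponential $T(n)$, Wang, Arumugam and Bloch located the constant within a factor of $\sqrt2$ and conjectured that their upper bound is tight. We prove this conjecture for both AWGN and binary-input discrete channels. We then solve the AWGN problem for every $T(n)\to\infty$, with or without slot boundaries. We obtain the exact first-order trade-off among message length, key length and the timing uncertainties of the two receivers, with a strong converse, and we find the second-order term of the throughput. For deterministic encoders we determine the entire region of achievable decoding-error and detection probabilities, up to $o(1)$.

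## I. Introduction

In covert communication, Alice must deliver a message to Bob without letting a warden, Willie, notice that she is transmitting. On AWGN channels the square root law limits her to order $\sqrt n$ bits in $n$ channel uses [1], and the constant is known [2], [3].

Bash, Goeckel and Towsley [4] showed that she can do better if her codeword occupies a random one of $T=T(n)$ slots. The throughput then has order $\min\{\sqrt{n\log T},n\}$. The best subsequent result for AWGN channels is due to Wang, Arumugam and Bloch [5]. Let $\sigma_{\rm b}^2$ and $\sigma_{\rm w}^2$ be the noise powers at Bob and Willie. For $\log T=o(n)$ and $\sigma_{\rm b}<\sigma_{\rm w}$, they place the keyless throughput, in units of $\sqrt{n\log T}$ nats, between $\sigma_{\rm w}^2/(\sqrt2\sigma_{\rm b}^2)$ and $\sigma_{\rm w}^2/\sigma_{\rm b}^2$. They prove analogous bounds for binary-input discrete memoryless channels (DMCs) and conjecture that the upper bounds are correct. They leave open the unslotted model [6], in which a codeword may start in any symbol period. For exponential $T$, the capacity of binary symmetric channels was found in [7].

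The factor $\sqrt2$ comes from a second moment of Willie's likelihood ratio. This moment is dominated by slots of very high energy, which almost never occur, even when Alice transmits. Once they are discounted, Alice can raise her energy to that of the loudest of the $T$ noise-only slots.

Our main result is as follows. Logarithms are natural, and $\Phi$ is the standard Gaussian distribution function.

**Theorem.** *Let $T\to\infty$, and fix $\epsilon,\delta>0$ with $\epsilon+\delta<1$. Let $M^*$ be the largest number of messages that Alice can send under the average power constraint $P_{\max}$, with decoding error probability at most $\epsilon$, while Willie's two error probabilities sum to at least $1-\delta$. Alice and Bob may share any secret, including the slot. Let $\rho_n>0$ solve*
$$\tfrac n2\,[\rho_n-\log(1+\rho_n)]=\log T .$$
*Then, in both the slotted and the unslotted model, and for every growth rate of $T$,*
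$$\log M^*=(1+o(1))\,\frac n2\log\Big(1+\frac{\min\{P_{\max},\sigma_{\rm w}^2\rho_n\}}{\sigma_{\rm b}^2}\Big).\tag{1}$$
*If $\log T=o(n)$, then $\log M^*\sim(\sigma_{\rm w}^2/\sigma_{\rm b}^2)\sqrt{n\log T}$, and more precisely*
$$\log M^*=\frac n2\log\Big(1+\frac{\sigma_{\rm w}^2\rho_n}{\sigma_{\rm b}^2}\Big)+\frac{\sigma_{\rm w}^2}{\sigma_{\rm b}^2}\sqrt{\frac n2}\;\Phi^{-1}\Big(\frac{\delta}{1-\epsilon}\Big)+o(\sqrt n).\tag{2}$$
*If also $\sigma_{\rm b}<\sigma_{\rm w}$, then (2) is attained with no key and with Bob knowing nothing about the transmission time.*

We derive this from a description of all achievable pairs of decoding error and detectability (Theorems 1 and 2). That description also leads to the exact amount of secret needed at first order (Theorem 3), and to the second-order term for exponential $T$ (Theorem 4). Theorem 5 treats peak power constraints and DMCs.

Section II sets up the model. Sections III and IV prove achievability and the converse, and Section V evaluates the throughput. Section VI discusses the origins of the methods, and Section VII concludes.

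## II. Prerequisites

### A. Channel Model

The message $W\in\{1,\dots,M\}$, the shared key $S\in\{1,\dots,K\}$ and the starting time $\tau$ are independent and uniform. In the *slotted* model $\tau\in\{0,n,\dots,(T-1)n\}$, and in the *unslotted* model $\tau\in\{0,1,\dots,nT-1\}$. All results hold in both.

Alice sends $X\in\mathbb R^n$ in periods $\tau+1,\dots,\tau+n$ and is otherwise silent. Every codeword satisfies $\|X\|^2\le nP_{\max}$. The encoder is *deterministic* if $X$ is a function of $(W,S,\tau)$, and *randomized* if it may also use private randomness. The code is public.

Bob and Willie each observe $nT+n-1$ samples, which we divide by their noise standard deviations. Let $Y_t$ and $Z_t$ be their *windows* of samples $t+1,\dots,t+n$. Then $Y_\tau-X/\sigma_{\rm b}$ and $Z_\tau-X/\sigma_{\rm w}$ are standard Gaussian vectors, and all other samples are independent standard Gaussian noise.

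Bob knows $S$ and the hint $\lfloor\tau/(nT_{\rm b})\rfloor$, where $T_{\rm b}$ divides $T$. Thus $T_{\rm b}=1$ means that the slot is pre-shared, and $T_{\rm b}=T$ means that he has no timing information. His estimate is $\hat W$, and $\mathbb P_{\rm e}=\mathbb P(\hat W\ne W)$.

Given $\tau\bmod n$, the codeword is uniformly located among $T$ disjoint windows. Given the hint as well, it is uniformly located among $T_{\rm b}$ of them.

Throughout Sections II–IV and in Theorem 3 we assume
$$T\to\infty,\qquad \log M/(\log n)^2\to\infty .\tag{3}$$

### B. Hypothesis Testing

Willie tests silence, $H_0$, against transmission, $H_1$. Let $\mathbb V$ be the total variation distance between the two laws of his observation. It equals the maximum, over all tests, of detection probability minus false alarm probability. The covertness requirement is therefore $\mathbb V\le\delta$. We write $\mathbb D$ for the relative entropy of the law under $H_1$ from the law under $H_0$. By Pinsker's inequality, $\mathbb D\to0$ implies $\mathbb V\to0$.

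### C. The Trade-off Curve

Put $\theta=\sigma_{\rm b}^2/\sigma_{\rm w}^2$, $\bar s=P_{\max}/\min\{\sigma_{\rm b}^2,\sigma_{\rm w}^2\}$, and
$$C(s)=\tfrac12\log(1+s),\qquad D(s)=\tfrac s2-C(s),\qquad V(s)=\frac{s(s+2)}{2(1+s)^2}.$$
Thus $nD(\rho_n)=\log T$. On bounded intervals, $C(s)\asymp s$, $D(s)\asymp s^2$ and $D'(s)\asymp s$. For fixed $c>1$ we have $cD(s)\le D(cs)\le c^2D(s)$, and $C(cs)/C(s)$ is bounded away from $1$ on $(0,\bar s]$.

Let $g_v$ be the density of $\mathcal N(0,vI_n)$. We use three log-likelihood ratios:
$$j(x,y)=\log\frac{g_1(y-x)}{g_1(y)},\qquad \ell_s(y)=\log\frac{g_{1+s}(y)}{g_1(y)}=\frac{s\|y\|^2}{2(1+s)}-nC(s),\qquad i_s=j-\ell_s .$$
With independent standard Gaussians $G_1,G_2$, their Gaussian counterparts are
$$J_s=\frac{ns}2+\sqrt{ns}\,G_1,\qquad L_s=nD(s)+\frac s{1+s}\Big(\sqrt{ns}\,G_1+\sqrt{n/2}\,G_2\Big),\qquad I_s=J_s-L_s .$$
In particular, $I_s\sim\mathcal N(nC(s),nV(s))$.

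For $s\le\bar s$, each counterpart has variance comparable to its mean. Chebyshev's inequality therefore gives the following rule, for fixed $c>0$ and $h\to\infty$:

(R) A counterpart exceeds $h$ with probability $1-o(1)$ if its mean is at least $(1+c)h$, and with probability $o(1)$ if its mean is at most $(1-c)h$.

**Lemma 1.** *Let $\eta_n\to0$, $0\le s\le\bar s$ and $ns(1-\eta_n/\sqrt n)\le\|x\|^2\le ns$. Let $y=x+\xi$ with $\xi$ standard Gaussian. Consider comparisons of $j(x,y)$, $\ell_s(y)$ or $i_s(x,y)$ with thresholds of the form $h+o(\sqrt h)$, where $h\to\infty$ may differ between comparisons. Replace the statistics by $J_s,L_s,I_s$ and each threshold by its $h$. Then the probability of any comparison, or of a union or intersection of two, changes by $o(1)$, uniformly in $s$ and $x$.*

*Proof.* See the Appendix. ∎

For a power $p\in[0,P_{\max}]$, write $a=p/\sigma_{\rm b}^2$ and $b=p/\sigma_{\rm w}^2$. Define
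$$\begin{aligned}\mathsf e(p)&=\mathbb P\big(I_a\le\log M\ \text{ or }\ J_a\le\log(MT_{\rm b})\big),\\ \mathsf v(p)&=\mathbb P\big(L_b>\log T\ \text{ or }\ J_b>\log(MKT)\big),\\ \mathsf v_\infty(p)&=\mathbb P(L_b>\log T).\end{aligned}$$
Bob fails if he confuses the codeword with another one, or if it is lost among the empty windows. Willie succeeds if the energy stands out, or if he recognizes the codeword.

The next two sections show that, for deterministic encoders, the best pairs $(\mathbb P_{\rm e},\mathbb V)$ are given up to $o(1)$ by the convex hull of the curve $p\mapsto(\mathsf e(p),\mathsf v(p))$.

## III. Achievability

### A. Proof Idea and Preliminaries

We bound the effects of the random time and the random codebook in a single step. The following lemma holds for any memoryless channel. In it, $e^{j(x,z)}$ is the likelihood ratio of Willie's window given codeword $x$ against silence.

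**Lemma 2.** *Let Alice send a uniformly chosen one of $N$ independent random codewords $X_1,\dots,X_N$. Suppose that $\mathbb E\,e^{j(X_m,z)}\le\kappa e^{\ell^{(m)}(z)}$ for all $m$ and $z$.*

*(a) Let $\pi_m(x)$ be the probability, when $x$ is sent, that $\ell^{(m)}(Z_\tau)>\log T-\gamma$ or $j(x,Z_\tau)>\log(NT)-\gamma$. Then*
$$\mathbb V\le\frac1N\sum_m\pi_m(X_m)+\mathcal R,\qquad\text{where }\mathcal R\ge0\text{ and }\ \mathbb E\mathcal R\le\sqrt{(1+\kappa)e^{-\gamma}} .$$

*(b) If the codewords are identically distributed and $\ell^{(m)}=\ell$, then for $0<\lambda\le1$,*
$$\mathbb E\,\mathbb D\le\frac1\lambda\Big[(NT)^{-\lambda}\,\mathbb E\,e^{\lambda j(X,Z_\tau)}+(\kappa/T)^{\lambda}\,\mathbb E\,e^{\lambda\ell(Z_\tau)}\Big].$$

*Proof.* By convexity of $\mathbb V$ and $\mathbb D$, we may reveal $\tau\bmod n$ to Willie. His likelihood ratio is then $\Lambda=\frac1T\sum_tF(Z_t)$, summed over $T$ disjoint windows, where $F(z)=\frac1N\sum_me^{j(X_m,z)}$.

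(a) Form $\tilde F(z)$ from $F(z)$ by keeping only the terms with $\ell^{(m)}(z)\le\log T-\gamma$ and $j(X_m,z)\le\log(NT)-\gamma$. Let $\mathbb E_0$ denote expectation under $H_0$ for a fixed codebook. Then $\mathbb E_0\tilde F=1-\frac1N\sum_m\pi_m(X_m)$. Since the windows are independent under $H_0$,
$$\mathbb V=\mathbb E_0(1-\Lambda)^+\le\mathbb E_0\Big(1-\frac1T\sum_t\tilde F(Z_t)\Big)^+\le1-\mathbb E_0\tilde F+\sqrt{\mathbb E_0\tilde F^2/T}.$$
Let $\mathcal R$ be the last term.

Now fix $z$ and average over codebooks. The first truncation gives $\mathbb E\tilde F(z)\le\kappa Te^{-\gamma}$. The second truncation and the independence of the codewords give $\operatorname{Var}\tilde F(z)\le Te^{-\gamma}\,\mathbb E\tilde F(z)$. Hence
$$\mathbb E\tilde F(z)^2\le(1+\kappa)Te^{-\gamma}\,\mathbb E\tilde F(z).$$
Integrating over $z$, and using $\mathbb E_0\tilde F\le1$ and Jensen's inequality, bounds $\mathbb E\mathcal R$.

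(b) The relative entropy is the mean of $\log\Lambda$ under $H_1$. Condition on $\tau$, the transmitted index, the transmitted codeword $X$, and $Z_\tau$. The other windows contribute at most $1$ to the conditional mean of $\Lambda$. The other codewords in window $\tau$ contribute at most $\kappa e^{\ell(Z_\tau)}/T$. By Jensen's inequality,
$$\mathbb E\,\mathbb D\le\mathbb E\log\Big(1+\frac{e^{j(X,Z_\tau)}}{NT}+\frac{\kappa e^{\ell(Z_\tau)}}T\Big).$$
Finally, $\log(1+u+v)\le(u^\lambda+v^\lambda)/\lambda$ for $u,v\ge0$. ∎

### B. Average Power Constraint

**Theorem 1 (Achievability).** *For every sequence of random variables $\Pi=\Pi_n\in[0,P_{\max}]$, there are deterministic codes, with codewords not depending on $\tau$, such that*
$$\mathbb P_{\rm e}\le\mathbb E\,\mathsf e(\Pi)+o(1),\qquad \mathbb V\le\mathbb E\,\mathsf v(\Pi)+o(1).$$

*Proof.* **Construction:** By Carathéodory's theorem, we may assume that $\Pi$ takes at most three values. Give each message $w$ one of these powers, $p_w$, in proportions that match the law of $\Pi$ to within $O(1/M)$.

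Put $\eta_n=1/\min\{n,\log T\}$. For each message $w$ and key $k$, independently draw $X_{w,k}$ from $\mathcal N(0,p_wI_n)$ conditioned on
$$np_w(1-\eta_n/\sqrt n)\le\|X_{w,k}\|^2\le np_w .$$
If $p_w=0$, the codeword is zero.

By Stirling's formula, the $\chi_n^2$ density is at least a constant times $n^{-1/2}$ on $[n-\sqrt n,n]$. The conditioning event therefore has probability at least $1/\kappa$, where $\kappa=O(\min\{n,\log T\})$. So the codeword density is at most $\kappa g_{p_w}$, and for $\sigma\in\{\sigma_{\rm b},\sigma_{\rm w}\}$,
$$\mathbb E\,e^{j(X_{w,k}/\sigma,\,y)}\le\kappa\,e^{\ell_{p_w/\sigma^2}(y)}\qquad\text{for every }y.\tag{4}$$

**Analysis (Willie):** Apply Lemma 2(a) with $N=MK$ and $\gamma=2\log\log T$. Then $\mathbb E\mathcal R\to0$. By Lemma 1, every possible value of $X_{w,k}$ has $\pi_{w,k}(X_{w,k})=\mathsf v(p_w)+o(1)$, uniformly. Hence $\mathbb V\le\mathbb E\,\mathsf v(\Pi)+o(1)+\mathcal R$.

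**Analysis (Bob):** Bob accepts $w$ if, for one of the at most $nT_{\rm b}$ starting times $t$ consistent with his hint, both
$$i_{p_w/\sigma_{\rm b}^2}(X_{w,S}/\sigma_{\rm b},Y_t)>\log(Mn^3)\quad\text{and}\quad j(X_{w,S}/\sigma_{\rm b},Y_t)>\log(MT_{\rm b}n^3).$$
He outputs the accepted message if it is unique. By Lemma 1 and (3), for every codebook the true message is rejected with probability at most $\mathbb E\,\mathsf e(\Pi)+o(1)$.

An incorrect codeword is independent of the observation. There are two kinds of window in which it might be accepted.

- At most $2n$ windows overlap the transmission. In each, it passes the first test with probability at most $\kappa/(Mn^3)$, by (4) and Markov's inequality.
- Every other window contains only noise, for which $\mathbb E\,e^j=1$. There it passes the second test with probability at most $1/(MT_{\rm b}n^3)$.

Averaged over codebooks, the probability of accepting some incorrect message is thus at most $(2n\kappa+n)/n^3\to0$. By Markov's inequality, there is a codebook for which this probability and $\mathcal R$ are both $o(1)$. ∎

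## IV. Converse

**Theorem 2.** *For any sequence of codes, possibly randomized, put $\Pi=\|X\|^2/n$. Then*
$$\mathbb P_{\rm e}\ge\mathbb E\,\mathsf e(\Pi)-o(1),\qquad\mathbb V\ge\mathbb E\,\mathsf v_\infty(\Pi)-o(1).$$
*If the encoders are deterministic, then also $\mathbb V\ge\mathbb E\,\mathsf v(\Pi)-o(1)$.*

*Proof.* Write $a=\Pi/\sigma_{\rm b}^2$ and $b=\Pi/\sigma_{\rm w}^2$.

**Analysis (Willie):** Put $h=\log T+3\log\log T$, define $\rho'$ by $nD(\rho')=h$, and let $\nu=\lceil n/\log T\rceil$. Willie forms blocks of $n+\nu-1$ consecutive samples, one beginning after each multiple of $\nu$ in $[0,nT)$. A block is cut short if the observation ends. There are at most $T\log T+1$ blocks, and one of them contains the whole codeword.

In each block he computes the log-likelihood ratio of i.i.d. $\mathcal N(0,1+\rho')$ samples against i.i.d. $\mathcal N(0,1)$ samples. He raises an alarm if any of these ratios exceeds $\log T+2\log\log T$. By Markov's inequality and the union bound, his false alarm probability is $O(1/\log T)$.

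Maximizing over $s\ge0$ shows that $\ell_s(z)\le nD\big((\|z\|^2/n-1)^+\big)$. Consequently,
$$\ell_b(Z_\tau)>h\ \Longrightarrow\ \|Z_\tau\|^2>n(1+\rho')\ \Longrightarrow\ \ell_{\rho'}(Z_\tau)>h .$$
The block containing the codeword has at most $\nu-1$ further samples, all of them noise. There are none unless $\log T<n$. In that case $\rho'^2=O((\log T)/n)$, and each extra sample contributes a term whose mean and variance are $O(\rho'^2)$. Their sum is $O_P(1)$, which is negligible against the margin $\log\log T$.

Thus, outside an event of probability $o(1)$, the alarm is raised whenever $\ell_b(Z_\tau)>h$. Conditioning on $X$ and applying Lemma 1 gives $\mathbb V\ge\mathbb E\,\mathsf v_\infty(\Pi)-o(1)$.

If the encoder is a deterministic map $x(w,k,t)$, Willie also raises an alarm when
$$j(x(w,k,t)/\sigma_{\rm w},Z_t)>\log(MKTn^2)\quad\text{for some }(w,k,t).$$
There are at most $MKTn$ triples, so this adds at most $1/n$ to the false alarm probability. Lemma 1 now gives $\mathbb V\ge\mathbb E\,\mathsf v(\Pi)-o(1)$.

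**Analysis (Bob):** Let $f_{w,k,t}$ be the density of $Y_t$ given $(W,S,\tau)=(w,k,t)$. Put
$$\psi=\log\frac{f_{W,S,\tau}(Y_\tau)}{g_1(Y_\tau)}.$$
We claim that, outside an event of probability $o(1)$, correct decoding implies
$$\psi\ge\log M+\sup_{0\le s\le\bar s}\ell_s(Y_\tau)-3\log n,\tag{5}$$
$$\psi\ge\log(MT_{\rm b})-3\log n,\tag{6}$$
$$j(X/\sigma_{\rm b},Y_\tau)\ge\psi-\log n.\tag{7}$$

Condition on any side information that is independent of $W$ and includes Bob's own. Let $F_w$ be the density of his entire observation given $W=w$, and let $F_*$ be any density not depending on $w$. Summing over the disjoint decoding sets gives
$$\mathbb P\big(\hat W=W,\ F_W\le MF_*/n\big)\le1/n.\tag{8}$$

For (5), condition on $(S,\tau)$. Let $F_*$ be the noise density outside window $\tau$, and inside it let $F_*$ be
$$\bar g=\frac1{n+1}\sum_{m=0}^ng_{1+m\bar s/n}.$$
If $s\le s'\le s+\bar s/n$, then $g_{1+s'}\ge e^{-\bar s/2}g_{1+s}$ pointwise. Hence $\bar g\ge e^{-\bar s/2}g_{1+s}/(n+1)$ for all $s\in[0,\bar s]$, and (8) yields (5).

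For (6), condition on $S$, the hint and $\tau\bmod n$, and let $F_*$ be the noise density. Then
$$\frac{F_W}{F_*}=\frac1{T_{\rm b}}\sum_t\frac{f_{W,S,t}(Y_t)}{g_1(Y_t)},$$
summed over $T_{\rm b}$ disjoint windows. The contribution of the windows $t\ne\tau$ has mean at most $1$, so it exceeds $n$ with probability at most $1/n$. By (8), correct decoding implies $e^\psi/T_{\rm b}\ge M/n-n$, except with probability $2/n$. This gives (6).

Finally, $\mathbb E\exp[\psi-j(X/\sigma_{\rm b},Y_\tau)]\le1$, so Markov's inequality gives (7).

Taking $s=a$ in (5), we conclude that, outside an event of probability $o(1)$, correct decoding implies
$$i_a(X/\sigma_{\rm b},Y_\tau)\ge\log M-4\log n,\qquad j(X/\sigma_{\rm b},Y_\tau)\ge\log(MT_{\rm b})-4\log n.\tag{9}$$
By Lemma 1 and (3), the conditional probability of (9) given $X$ is $1-\mathsf e(\Pi)+o(1)$, uniformly. ∎

## V. Throughput and Secret Length

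### A. First-Order Threshold

The power that Bob needs and the power that Alice can afford are, respectively,
$$p_{\rm B}=\sigma_{\rm b}^2\max\Big\{M^{2/n}-1,\ \frac2n\log(MT_{\rm b})\Big\},\qquad p_{\rm W}=\min\Big\{P_{\max},\ \sigma_{\rm w}^2\rho_n,\ \frac{2\sigma_{\rm w}^2}n\log(MKT)\Big\}.$$

**Theorem 3.** *(a) If $\limsup p_{\rm B}/p_{\rm W}<1$, there are deterministic codes with $\mathbb P_{\rm e}\to0$ and $\mathbb D\to0$.*

*(b) If $\liminf p_{\rm B}/p_{\rm W}>1$, every sequence of codes, even with unlimited private randomness, has $\liminf(\mathbb P_{\rm e}+\mathbb V)\ge1$.*

We use Nelson's hypercontractive inequality [8] in the following form. For $\theta>1$, let
$$\Gamma f(z)=\mathbb E f\big(\theta^{-1/2}z+(1-1/\theta)^{1/2}\xi\big),$$
where $\xi$ is standard Gaussian. If $q_1>1$ and $q_2-1=\theta(q_1-1)$, then $\|\Gamma f\|_{q_2}\le\|f\|_{q_1}$, with norms taken under the standard Gaussian measure on $\mathbb R^n$.

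*Proof.* (a) Fix $\eta>0$ with $p_{\rm B}\le(1-2\eta)p_{\rm W}$ for large $n$. Use the construction of Theorem 1 with the single power $p=(1-\eta)p_{\rm W}$.

For some $c>0$, we have $nC(a)\ge(1+c)\log M$ and $na/2\ge(1+c)\log(MT_{\rm b})$. By (R), $\mathsf e(p)\to0$, so $\mathbb E\,\mathbb P_{\rm e}\to0$.

For Willie, $nD(b)\le(1-\eta)\log T$ and $nb/2\le(1-\eta)\log(MKT)$. By (4), the density of $Z_\tau$ averaged over codebooks is at most $\kappa g_{1+b}$. Thus, for small $\lambda$,
$$\mathbb E\,e^{\lambda j}\le e^{\lambda(1+\lambda)nb/2},\qquad\mathbb E\,e^{\lambda\ell_b}\le\kappa(1-\lambda b)^{-n/2}e^{-\lambda nC(b)}=\kappa e^{\lambda nD(b)(1+O(\lambda))}.$$
Since $\kappa=O(\log T)$, Lemma 2(b) with a small fixed $\lambda$ gives $\mathbb E\,\mathbb D\to0$. Markov's inequality selects a codebook with both properties.

(b) Passing to subsequences, we may assume that the maximum in $p_{\rm B}$ is always attained by the same term, and that $p_{\rm B}/\min\{P_{\max},\sigma_{\rm w}^2\rho_n\}$ has a limit in $[0,\infty]$.

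*Case 1: the limit exceeds 1.* For some $\eta>0$, each $p\le P_{\max}$ satisfies $p\le p_{\rm B}/(1+\eta)$ or $p\ge(1+\eta)\sigma_{\rm w}^2\rho_n$. By (R), $\mathsf e(p)\to1$ uniformly in the first range, and $\mathsf v_\infty(p)\to1$ uniformly in the second. Theorem 2 finishes this case.

*Case 2: the limit is at most 1.* Put $a_{\rm B}=p_{\rm B}/\sigma_{\rm b}^2$ and $H=na_{\rm B}/2$. The hypothesis now gives, for some $\eta>0$,
$$\theta H\ge(1+\eta)\log(MKT).\tag{10}$$

We first show that $\theta>1$. This is immediate if $H=\log(MT_{\rm b})$. Otherwise $\log M=nC(a_{\rm B})$. Since $\theta a_{\rm B}\le(1+o(1))\rho_n$, the assumption $\theta\le1$ would give
$$\theta H=nC(\theta a_{\rm B})+nD(\theta a_{\rm B})\le\log M+(1+o(1))\log T,$$
contradicting (10).

Next, fix a small $\zeta>0$. We show that correct decoding implies $\psi\ge(1-\zeta)H$, outside an event of probability $o(1)$. If $H=\log(MT_{\rm b})$, this follows from (6). Otherwise, put $s=(1-\zeta/2)a_{\rm B}$, which is at most $\bar s$ for large $n$. By (9), Lemma 1 and (R), the probability of decoding correctly with $\Pi<\sigma_{\rm b}^2s$ is $o(1)$. When $\Pi\ge\sigma_{\rm b}^2s$, we have $\|Y_\tau\|^2\ge n(1+s)-O_P(\sqrt n)$, and so $\ell_s(Y_\tau)\ge nD(s)-O_P(s\sqrt n)$. Then (5) gives
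$$\psi\ge nC(s)+nD(s)-o_P(H)=(1-\zeta/2)H-o_P(H).$$

Define $\mathcal B_{w,k,t}=\{y:f_{w,k,t}(y)\ge e^{(1-\zeta)H}g_1(y)\}$. Each such set has standard Gaussian measure at most $e^{-(1-\zeta)H}$, and we have just shown that
$$\mathbb P(Y_\tau\in\mathcal B_{W,S,\tau})\ge1-\mathbb P_{\rm e}-o(1).$$

Willie raises an alarm if $\Gamma\mathbf 1_{\mathcal B_{w,k,t}}(Z_t)\ge\zeta$ for some $(w,k,t)$. Given $X$, the vector $\theta^{-1/2}Z_\tau+(1-1/\theta)^{1/2}\xi$ has the same law as $Y_\tau$. Hence $\mathbb E\,\Gamma\mathbf 1_{\mathcal B_{W,S,\tau}}(Z_\tau)\ge1-\mathbb P_{\rm e}-o(1)$, and his detection probability is at least $1-\mathbb P_{\rm e}-\zeta-o(1)$.

By the inequalities of Markov and Nelson, his false alarm probability is at most
$$nMKT\,\zeta^{-q_2}\exp\big[-(1-\zeta)Hq_2/q_1\big].$$
As $q_1\to\infty$, we have $q_2/q_1\to\theta$. For a large fixed $q_1$ and all small $\zeta$, this bound therefore vanishes by (10) and (3). Thus $\mathbb P_{\rm e}+\mathbb V\ge1-\zeta-o(1)$, and $\zeta$ is arbitrarily small. ∎

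Taking $T_{\rm b}=1$ and $K$ large proves (1). Two further cases are worth recording. In each, the stated inequality suffices, and the reverse strict inequality rules out communication with $\epsilon+\delta<1$.

- **Subexponential $T$.** Let $\log M$ and $\log K$, divided by $\sqrt{n\log T}$, tend to $R>0$ and $R_K$. Since $\rho_n\sim2\sqrt{(\log T)/n}$, the condition is
$$\theta R<\min\{1,R+R_K\},$$
whatever $T_{\rm b}$ is. With $\theta<1$, $K=1$ and $T_{\rm b}=T$, this proves the AWGN conjecture of [5].

- **Exponential $T$.** Let $\log M,\log K,\log T,\log T_{\rm b}$, divided by $n$, tend to $R>0,R_K,\alpha,\alpha_{\rm b}$. The condition is
$$\theta\max\{e^{2R}-1,\ 2(R+\alpha_{\rm b})\}<\min\{P_{\max}/\sigma_{\rm w}^2,\ D^{-1}(\alpha),\ 2(R+R_K+\alpha)\}.$$
With a long key, Bob's ignorance of the time costs no rate exactly when $\alpha_{\rm b}\le D\big(\min\{P_{\max},\sigma_{\rm w}^2D^{-1}(\alpha)\}/\sigma_{\rm b}^2\big)$. This is the sharp form of the sufficient condition $T<2^{c_{\rm T}n}$ in [4].

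### B. Second-Order Term

Let $M^*$ be as in the introduction, so that $T_{\rm b}=1$, $K$ is unrestricted and randomized encoders are allowed. Suppose that $\rho_n\to\rho\in[0,\infty]$. For finite $\rho$, put
$$A=\frac{\sqrt{2+4\rho}}{2(\theta+\rho)},\qquad B=\sqrt{V(\rho/\theta)},$$
$$r^*=\sup\big\{r:\ \mathbb E\,\Phi(U)\le\delta\ \text{ and }\ \mathbb P(AU+BG<r)\le\epsilon\ \text{ for some }U\big\}.$$
Here $U$ ranges over random variables in $[-\infty,\infty]$ that are independent of the standard Gaussian $G$.

The number $r^*$ is finite. A constant $U$ bounds it below. For the upper bound, $\mathbb P(U\le u)\ge1-\delta/\Phi(u)$, which exceeds $\epsilon$ for large $u$.

**Theorem 4.** *If $\rho<P_{\max}/\sigma_{\rm w}^2$, then*
$$\log M^*=nC(\rho_n/\theta)+r^*\sqrt n+o(\sqrt n).$$
*This is attained by deterministic codes whenever $\log K\ge n[C(\rho_n)-C(\rho_n/\theta)]^++\omega(\sqrt n)$. If $\theta<1$, it is attained with $K=1$ and $T_{\rm b}=T$.*

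*If $\rho>P_{\max}/\sigma_{\rm w}^2$, then, with $a=P_{\max}/\sigma_{\rm b}^2$,*
$$\log M^*=nC(a)+\sqrt{nV(a)}\,\Phi^{-1}(\epsilon)+o(\sqrt n).$$

*Proof.* Suppose first that $\rho<P_{\max}/\sigma_{\rm w}^2$. Parametrize the power by
$$b=\rho_n+u\sqrt{(2+4\rho_n)/n},\qquad a=b/\theta .$$
Note that $\rho_n\sqrt n\to\infty$. Along any admissible sequence $u_n\to u\in[-\infty,\infty]$,
$$\mathsf v_\infty(p)\to\Phi(u),\qquad\frac{I_a-nC(\rho_n/\theta)}{\sqrt n}\xrightarrow{\mathcal D}Au+BG.\tag{11}$$
For finite $u$, this follows from Taylor's formula, since $D'(b)=b/(2(1+b))$ and the standard deviation of $L_b$ is $D'(b)\sqrt{n(2+4b)}$. For infinite $u$, it follows from $|D(b)-D(\rho_n)|\asymp(b+\rho_n)|b-\rho_n|$ and $C'\asymp1$.

**Converse:** Suppose that $\log M^*\ge nC(\rho_n/\theta)+r\sqrt n$ along a subsequence. Let $U_n$ be the parameter $u$ of the transmitted codeword. Along a further subsequence, $U_n$ converges in law to some $U$ in the compact space $[-\infty,\infty]$. Theorem 2, (11) and Fatou's lemma give $\mathbb E\,\Phi(U)\le\delta$ and $\mathbb P(AU+BG<r)\le\epsilon$. Hence $r\le r^*$.

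**Achievability:** Let $r<r^*$, and choose $U$ feasible for a level larger than $r$. Since $\epsilon+\delta<1$, $U$ is finite with positive probability. Modify it in three steps:

1. Subtract a small constant, which makes the constraint involving $\delta$ strict.
2. Replace $U$ by $+\infty$ with a small probability, which makes the constraint involving $\epsilon$ strict.
3. Clip $U$ to a large bounded interval.

The result is a bounded $U$ with $\mathbb E\,\Phi(U)<\delta$ and $\mathbb P(AU+BG\le r)<\epsilon$. Apply Theorem 1 with the corresponding power and $M=\lfloor\exp(nC(\rho_n/\theta)+r\sqrt n)\rfloor$.

By (11), it remains to show that the conditions on $J$ change $\mathsf e$ and $\mathsf v$ by only $o(1)$. For Willie,
$$J_b=nC(\rho_n)+\log T+O_P(\sqrt n).$$
This is below $\log(MKT)$ with probability $1-o(1)$ under the stated key length. If $\theta<1$, the same holds with $K=1$, because $n[C(\rho_n/\theta)-C(\rho_n)]\asymp n\rho_n=\omega(\sqrt n)$.

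For Bob, $J_a=I_a+L_a$, so it suffices that $L_a>\log T_{\rm b}$ with probability $1-o(1)$. If $T_{\rm b}=1$, this holds because $nD(a)\to\infty$. If $\theta<1$ and $T_{\rm b}=T$, it follows from (R), since $nD(a)\ge(1/\theta-o(1))\log T$.

Finally, suppose that $\rho>P_{\max}/\sigma_{\rm w}^2$, and put $a=P_{\max}/\sigma_{\rm b}^2$. For large $K$, (R) gives $\mathsf v(P_{\max})\to0$. For $\log M=nC(a)+r\sqrt n+o(1)$, both $\mathsf e(P_{\max})$ and $\inf_p\mathsf e(p)$ tend to $\Phi(r/\sqrt{V(a)})$. Theorems 1 and 2 give the claim. ∎

When $\log T=o(n)$, we have $\rho=0$, $B=0$ and $A=1/(\sqrt2\,\theta)$. Feasibility requires $\mathbb P(U\ge r/A)\ge1-\epsilon$, and therefore $(1-\epsilon)\Phi(r/A)\le\delta$. Equality is attained by taking $U=r/A$ with probability $1-\epsilon$ and $U=-\infty$ otherwise. Thus $r^*=A\,\Phi^{-1}(\delta/(1-\epsilon))$. This proves (2) and completes the proof of the main theorem.

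### C. Peak Power Constraint and Discrete Channels

Consider also a DMC with inputs $\{0,1\}$, where $0$ is silence. Let Bob's output laws be $P_0,P_1$ and Willie's be $Q_0,Q_1$. Assume $P_1\ll P_0$, $Q_1\ll Q_0$, $P_1\ne P_0$ and $Q_1\ne Q_0$. Put $\phi=Q_1/Q_0-1$ and $\chi=\mathbb E_{Q_0}\phi^2$.

**Theorem 5.** *Let $T\to\infty$ with $\log T=o(n)$, and let $T_{\rm b}$ be arbitrary.*

*(a) On the AWGN channel, $\log M\sim\theta^{-1}\sqrt{n\log T}$ is attained by antipodal symbols of vanishing amplitude, and hence under any peak power constraint. No key is needed if $\theta<1$.*

*(b) On the DMC, for $\epsilon+\delta<1$,*
$$\log M^*\sim\mathbb D(P_1\|P_0)\sqrt{2n(\log T)/\chi}.$$
*No key is needed if $\mathbb D(P_1\|P_0)>\mathbb D(Q_1\|Q_0)$.*

*In both cases the throughput is attained with $\mathbb P_{\rm e}\to0$ and $\mathbb D\to0$.*

Part (b) proves the DMC conjecture of [5] and extends it to the unslotted model.

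*Proof.* **Construction:** Fix a small $\eta>0$ and draw all code symbols independently.

- In (a), use $\pm\sigma_{\rm w}\sqrt b$ equiprobably, with $b=2(1-\eta)\sqrt{(\log T)/n}$. Put $m_{\rm w}=nb/2$ and $m_{\rm b}=m_{\rm w}/\theta$.
- In (b), use Bernoulli symbols of mean $\beta=(1-\eta)\sqrt{2(\log T)/(n\chi)}$. Put $m_{\rm w}=n\beta\,\mathbb D(Q_1\|Q_0)$ and $m_{\rm b}=n\beta\,\mathbb D(P_1\|P_0)$.

For each receiver, let $j$ be the log-likelihood ratio of a codeword against silence, and put $e^{\ell(z)}=\mathbb E\,e^{j(X,z)}$.

**Analysis (Willie):** The ratio $e^\ell$ is a product of $n$ factors $1+u$. In (a), $1+u=e^{-b/2}\cosh(\sqrt b\,z)$, so $\mathbb E_0u^2=\cosh b-1$ and $\mathbb E_0|u|^3=O(b^3)$. In (b), $u=\beta\phi(z)$. In both cases,
$$\mathbb E_0u=0,\qquad\tfrac n2\mathbb E_0u^2\sim(1-\eta)^2\log T,\qquad n\,\mathbb E_0|u|^3=o(\log T).$$
For $u\ge-1$ we have $(1+u)^{1+\lambda}\le1+(1+\lambda)u+\frac12\lambda(1+\lambda)u^2+O(|u|^3)$. Hence
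$$\mathbb E\,e^{\lambda\ell}=\big(\mathbb E_0(1+u)^{1+\lambda}\big)^n\le T^{\lambda(1+\lambda)(1-\eta)^2+o(1)}.$$
Expanding the single-letter moment generating function also gives $\mathbb E\,e^{\lambda j}\le e^{\lambda m_{\rm w}(1+O(\lambda))}$. By Lemma 2(b), with $\kappa=1$ and a small fixed $\lambda$, $\mathbb E\,\mathbb D\to0$ whenever $\log(MK)\ge(1+\eta)m_{\rm w}$.

**Analysis (Bob):** Bob accepts a message if $j-\ell>\log(MTn^2)$ in some window. For any fixed output, an incorrect codeword has $\mathbb E\,e^{j-\ell}=1$. So some incorrect message is accepted with probability at most $1/n$.

For the true codeword and window, $j$ has mean $m_{\rm b}$ and variance $O(m_{\rm b})$. Also $\mathbb E\,e^\ell=T^{O(1)}$, so $\ell\le O(\log T)+O_P(1)$. Since $\log(nT)=o(m_{\rm b})$, decoding succeeds with probability $1-o(1)$ for $\log M=(1-\eta)m_{\rm b}+o(1)$.

Under the stated keyless conditions, this $M$ satisfies $\log M\ge(1+\eta)m_{\rm w}$ for small $\eta$. Select a codebook by Markov's inequality, and let $\eta\to0$ slowly.

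**Converse for (b):** Willie uses the blocks from Theorem 2, now with $\nu=\lceil\eta n\rceil$. There are $O(T)$ blocks, each of length at most $(1+\eta)n$. He raises an alarm if the sum of $\phi$ over the samples of some block exceeds
$$h=(1+\eta)\sqrt{2n\chi\log T}.$$
Since $h=o(n)$, Bernstein's inequality bounds the false alarm probability per block by $T^{-1-\eta+o(1)}$.

We have $\mathbb E_{Q_1}\phi=\chi$. A codeword of weight at least $w_0=(1+\eta)h/\chi$ therefore gives its block a sum with mean at least $(1+\eta)h$ and variance $O(n)=o(h^2)$. It is detected with probability $1-o(1)$. So, with probability at least $1-\epsilon-\delta-o(1)$, the weight is below $w_0$ and Bob decodes correctly.

Inequalities (7) and (8) hold for any channel. Applying them given $(S,\tau)$, with $F_*$ the law under silence, shows that correct decoding implies $j\ge\log M-2\log n$, outside an event of probability $o(1)$. For weights below $w_0$, Chebyshev's inequality gives $j\le w_0\,\mathbb D(P_1\|P_0)+O_P(\sqrt{w_0})$. Hence $\log M\le(1+o(1))w_0\,\mathbb D(P_1\|P_0)$, and $\eta$ is arbitrary. ∎

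## VI. Discussion

### A. Relationship with Sparse Detection and Channel Coding

Finding one active window among $T$ is a sparse detection problem. Truncated second moments are standard in that subject, as is the threshold $\sqrt{2\log T}$ for a single shifted Gaussian mean [9]. Lemma 2(a) applies a truncation to the time and the codebook together. Lemma 2(b) adapts the resolvability arguments of Hayashi [10] and of Hou and Kramer [11]. At $\lambda=1$, its second term is essentially the bound used in [5], and letting $\lambda$ be small recovers the missing factor $\sqrt2$.

Inequality (8) is the usual change-of-measure converse; see [12]. The last formula of Theorem 4 is the normal approximation of [12], so in that regime covertness costs nothing at second order. Bob's two conditions are familiar from asynchronous communication [13], [14]. Semigroup inequalities were used for other strong converses in [15].

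### B. Related Work in Covert Communication

The slotted model and the maximum-energy detector come from [4], and Willie's test in Theorem 5 is a scanning version of the converse approach in [5]. Partial timing information at Bob was studied in [7]. The optimal key length without timing uncertainty was found in [2].

Truncated Gaussian codebooks were used for covert communication in [16]. For $T=1$, second-order asymptotics appear in [17], [18], and the gain from a positive average error probability was studied in [19]. The factor $1/(1-\epsilon)$ in (2) is a form of that gain. Here it affects only the second-order term, which is why a strong converse holds for $\epsilon+\delta<1$.

## VII. Conclusion and Future Work

For every $T\to\infty$, the covert AWGN problem reduces to a single explicit curve indexed by the transmit power. This gives the exact throughput, the key and timing information needed to attain it, and the second-order term. Removing the slot boundaries changes none of these.

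Some questions remain. When the key is limited and Alice has unlimited private randomness, our converse for the key length is sharp only at first order. For peak power constraints and DMCs, we have treated only the first-order term with subexponential $T$. We have also assumed that the starting time is independent of the message. Allowing it to carry information is a natural extension.

## Appendix: Proof of Lemma 1

It suffices to consider arbitrary sequences of $s$ and $x$. The case $s=0$ is trivial, so let $s>0$. Put
$$G_1'=\frac{\langle x,\xi\rangle}{\|x\|},\qquad G_2'=\frac{\|\xi\|^2-n}{\sqrt{2n}}.$$
By rotational invariance, the law of this pair does not depend on $x$. Taking $x$ along a coordinate axis, the central limit theorem shows that it converges to the law of $(G_1,G_2)$. By Skorokhod's representation, we may assume almost sure convergence.

We have the identities
$$j=\tfrac12\|x\|^2+\|x\|G_1',\qquad\ell_s=\frac s{2(1+s)}\Big(\|x\|^2+2\|x\|G_1'+n+\sqrt{2n}\,G_2'\Big)-nC(s).$$
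Moreover, $0\le ns-\|x\|^2\le\eta_ns\sqrt n$ and $0\le\sqrt{ns}-\|x\|\le\eta_n\sqrt s$. It follows that
$$j-J_s=o_P(\sqrt{ns}),\qquad\ell_s-L_s=o_P(s\sqrt n),\qquad i_s-I_s=o_P(\sqrt{ns}).$$
Thus each statistic differs from its counterpart by $o_P(\varsigma)$, where $\varsigma$ is the standard deviation of the counterpart. Its mean $\mu$ satisfies $\mu\asymp\varsigma^2$.

Consider one comparison. If $\mu\le h/2$, then by Chebyshev's inequality both the statistic and its counterpart lie below their thresholds with probability $1-o(1)$. If $\mu>h/2$, then $\sqrt h=O(\varsigma)$, so the changes in the statistic and the threshold total $o_P(\varsigma)$. The counterpart has density at most $1/(\sqrt{2\pi}\,\varsigma)$, so the outcome changes with probability $o(1)$. A union bound over the two comparisons completes the proof. ∎
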